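\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\yo}{y_{opt}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the macroscopic limit from the infinitesimal model to the Kirkpatrick-Barton model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a sexually reproducing population structured by position and by a phenotypic trait. G.~Raoul proved that when the reproduction rate $\gamma$ is large, the trait distribution is almost Gaussian, and the population size and mean trait solve the Kirkpatrick-Barton model up to errors that are small uniformly in time. We give a short and self-contained proof of this theorem. The deviation from the Gaussian is measured in Zolotarev's distance, a supremum of linear functionals, each of which obeys a scalar maximum principle. The only spatial estimate required is a gradient bound, which follows from the heat kernel of the torus. The proof also shows that the errors are $O(e^{-\gamma t/2}+1/\gamma)$, which is optimal.
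\end{abstract}

\section{Introduction}

Let $n(t,x,y)$ be the density of a population at time $t\geq0$, position $x\in\Td$ ($d\geq1$) and phenotypic trait $y\in\R$. Its size, normalized profile and mean trait are
\[
N=\int_\R n\,dy,\qquad \tilde n=\frac nN,\qquad Z=\int_\R y\,\tilde n\,dy .
\]
The \emph{Spatially structured Infinitesimal Model} \cite{MR,Raoul} reads
\begin{equation}\tag{SIM}
\partial_tn-\Delta_xn=\Big(1+\frac A2-\frac12(y-\yo(t,x))^2-N\Big)n+\gamma\big(N\,T(\tilde n)-n\big).
\end{equation}
Here $A,\gamma>0$ are constants, $\yo$ is the trait favoured by the environment, and $T$ is Fisher's reproduction operator \cite{Fisher,BEV}, which acts on probability measures in the trait variable:
\[
T(\mu)(y)=\iint_{\R^2}\Gamma_{A/2}\Big(y-\frac{y_1+y_2}2\Big)\,d\mu(y_1)\,d\mu(y_2),\qquad \Gamma_a(y)=\frac{e^{-y^2/(2a)}}{\sqrt{2\pi a}} .
\]
The Gaussians of variance $A$ are fixed points of $T$. Replacing $\tilde n$ by $\Gamma_A(\cdot-Z)$ in the equations for $N$ and $Z$ gives the \emph{Kirkpatrick-Barton Model} \cite{KB} for the range of a species:
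\begin{equation}\tag{KBM}
\left\{\begin{aligned}
\partial_tN-\Delta_xN&=\Big[1-\frac12(Z-\yo)^2-N\Big]N,\\
\partial_tZ-\Delta_xZ&=2\frac{\nabla_xN\cdot\nabla_xZ}N-A(Z-\yo).
\end{aligned}\right.
\end{equation}

The passage from (SIM) to (KBM) as $\gamma\to\infty$ was derived formally in \cite{MR} and proved by Raoul in \cite{Raoul}. That is the only proof we know of, and it is built on a Tanaka inequality for $T$ in the Wasserstein distance $W_2$. To combine this inequality with diffusion and selection, $\tilde n$ is represented through the fundamental solutions of a family of drift-diffusion equations indexed by the trait. The resulting reweighted profiles are then compared by an explicit coupling. The H\"older continuity of $Z$ is also needed, and it is obtained from Moser's Harnack inequality, parabolic $L^p$ estimates and the Aronson-Serrin theory.

Without the space variable, several other methods are available. Guerand, Hillairet and Mirrahimi \cite{GHM} follow the moments of the profile when the variance of the kernel is small, Hillairet and Mirrahimi \cite{HM} expand it in Hermite polynomials, and Frouvelle and Taing \cite{FT} use Fourier distances when that variance is zero.

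Our proof starts from the fact that diffusion and selection are easy to handle on a linear quantity $\int f\tilde n\,dy$ with $f$ fixed. We therefore use a distance made of such quantities, Zolotarev's distance of order two \cite{Zolotarev}. The difference between $\int f\tilde n\,dy$ and its Gaussian value solves a scalar parabolic equation with damping $\gamma$. Its source is at most $\gamma/2$ times the distance, plus a remainder controlled by a moment of $\tilde n$ and by $|\nabla_xZ|^2$. The maximum principle closes this estimate in a few lines, and replaces the drift-diffusion fundamental solutions, the coupling of reweighted profiles and the Tanaka inequalities of \cite{Raoul}. To bound $\nabla_xZ$, we write $Z$, up to a constant, as a quotient of two positive solutions of heat equations with bounded potentials. Duhamel's formula then replaces the three regularity theorems mentioned above.

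We keep from \cite{Raoul} the equation for $\tilde n$, the use of a Harnack-type bound to treat small populations, and the plan of a continuation argument on $\|Z\|_{L^\infty}$. Our computations of moments of $T(\mu)$ are of the same kind as those in \cite{GHM}. The contraction of Zolotarev's distance under averaging of independent variables is classical (see \cite{Zolotarev,NR}), and its comparison with $W_2$ is due to Rio \cite{Rio}. Both have short proofs, which we include.

\section{Main result and organisation of the paper}

We write $N^0,Z^0$ for the size and mean trait of the initial population $n^0$.

\begin{ass}\label{ass}\leavevmode
\begin{enumerate}
\item[(i)] $\yo\in C^1(\R_+\times\Td)$ is bounded.
\item[(ii)] $n^0\in C^0(\Td\times\R)$ satisfies $0<n^0(x,y)\leq C_0/(1+y^{10})$ for some $C_0$, and $N^0,Z^0\in C^2(\Td)$.
\end{enumerate}
\end{ass}

These conditions are implied by Assumption~1 of \cite{Raoul}.

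\subsection{Solutions of (SIM)}

\begin{defi}\label{def:sol}
A solution of (SIM) is a function $n\geq0$ such that, for every $t_1>0$, we have $n\in L^\infty([0,t_1]\times\Td,L^1(\R))$ and, for almost every $y$, $n(\cdot,\cdot,y)\in L^2([0,t_1],H^1(\Td))$ is a weak solution of (SIM) with initial value $n^0(\cdot,y)$. The term $N\,T(\tilde n)$ is set to $0$ where $N=0$.
\end{defi}

This class contains the solutions considered in \cite{Raoul}. The next proposition concerns a fixed $\gamma$ and serves only to justify our computations. We set $E_k=L^1(\R,(1+|y|)^kdy)$, and $C^{1,2}$ means $C^1$ in $t$ and $C^2$ in $x$.

\begin{prop}\label{prop:sol}
Under Assumption~\ref{ass}, (SIM) has a unique solution for all $A,\gamma>0$. It belongs to $C^0(\R_+\times\Td,E_8)$, and $N>0$. If $|f(y)|\leq C(1+y^6)$, then $\int fn\,dy$ is $C^{1,2}$ for $t>0$ and satisfies the equation obtained by integrating (SIM) against $f$. The functions $N$ and $Z$ are $C^{1,2}$ up to $t=0$.
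\end{prop}

\subsection{The macroscopic limit}

\begin{theo}\label{thm}
Let $A>0$ and let $\yo,n^0$ satisfy Assumption~\ref{ass}. There exist $\bar\gamma\geq1$ and $C>0$ such that for every $\gamma>\bar\gamma$, the solution of (SIM) satisfies
\begin{equation}\label{eq:thm}
\left\{\begin{aligned}
\partial_tN-\Delta_xN&=\Big[1-\frac12(Z-\yo)^2-N+\varphi_N\Big]N,\\
\partial_tZ-\Delta_xZ&=2\frac{\nabla_xN\cdot\nabla_xZ}N-A(Z-\yo)+\varphi_Z
\end{aligned}\right.
\end{equation}
on $\R_+\times\Td$, all the terms being continuous, and for every $(t,x)\in\R_+\times\Td$,
\begin{equation}\label{est:main}
|\varphi_N(t,x)|+|\varphi_Z(t,x)|+W_2^2\big(\tilde n(t,x,\cdot),\Gamma_A(\cdot-Z(t,x))\big)\leq C\Big(e^{-\gamma t/2}+\frac1\gamma\Big).
\end{equation}
In particular, with a larger $C$,
\begin{align}
\|\varphi_N(t,\cdot)\|_{L^\infty}+\|\varphi_Z(t,\cdot)\|_{L^\infty}&\leq\frac C{\gamma^\theta}+C\,\mathbf 1_{[0,2\ln\gamma/\gamma]}(t)&&\text{for all }\theta\in(0,1],\label{est:phi}\\
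\sup_{t\geq4\theta\ln\gamma/\gamma,\ x\in\Td}W_2\big(\tilde n,\Gamma_A(\cdot-Z)\big)&\leq\frac C{\gamma^\theta}&&\text{for all }\theta\in(0,1/2].\label{est:W}
\end{align}
\end{theo}

\begin{rem}\label{rem:statement}
Theorem~2.6 of \cite{Raoul} consists of \eqref{eq:thm}, \eqref{est:phi} and \eqref{est:W} for some unspecified $\theta\in(0,1)$, with one difference: the time interval in \eqref{est:W} is printed there as $t\geq\theta\ln\gamma/\gamma$. This is a slip in the renaming of exponents. The underlying Proposition~4.4 of \cite{Raoul} is stated for $t\geq C\ln\gamma/\gamma$, and its proof ends with $W_2^2\leq C\gamma^{-\theta/2}$ for $t\geq\theta\ln\gamma/\gamma$, which is \eqref{est:W} with the same factor $4$. The example in Section~\ref{sec:example} shows that without this factor the estimate is false for every $\theta\in(0,1)$. It also shows that the bound \eqref{est:main} on $|\varphi_N|+|\varphi_Z|$ is optimal.
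\end{rem}

Theorem~\ref{thm} is proved in Section~\ref{sec:macro}. We suppose that $Z$ and the sixth moment of $\tilde n$ satisfy given bounds up to a time $\tau$. We then improve the moment bound (Section~\ref{sec:tail}), estimate $\nabla_xZ$ (Section~\ref{sec:grad}), show that $\tilde n$ is almost Gaussian (Section~\ref{sec:gauss}) and improve the bound on $Z$ (Section~\ref{sec:end}), so that $\tau$ can be taken arbitrarily large. The Appendix contains the two properties of Zolotarev's distance that we use, the proof of Proposition~\ref{prop:sol}, and the example.

\subsection{Preliminary: equations satisfied by averages over the trait}

We use the notation
\[
\av f=\int_\R f\,\tilde n\,dy,\qquad S=\frac12(y-\yo)^2,\qquad L=\partial_t-\Delta_x-2\frac{\nabla_xN}N\cdot\nabla_x .
\]
Note that $T(\mu)$ is the law of $(Y_1+Y_2)/2+\xi$, where $Y_1,Y_2,\xi$ are independent with laws $\mu,\mu,\Gamma_{A/2}$. In particular $T$ preserves the mean. Integrating (SIM) in $y$ gives
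\begin{equation}\label{eq:N}
\partial_tN-\Delta_xN=\Big(1+\frac A2-N-\av S\Big)N,
\end{equation}
so $N\leq\max(\|N^0\|_{L^\infty},1+A/2)$ by the maximum principle. Next we integrate (SIM) against $f(y)$ and use the identity $(\partial_t-\Delta_x)(Nu)=u\,(\partial_t-\Delta_x)N+N\,Lu$. We find
\begin{equation}\label{eq:f}
L\av f+\gamma\av f=\gamma\int_\R f\,T(\tilde n)\,dy+\av S\av f-\av{Sf},
\end{equation}
and, for $f=y$,
\begin{equation}\label{eq:Z}
LZ=-\av{(y-Z)S}.
\end{equation}

The local Gaussian and the deviations from it are
\[
G(t,x,y)=\Gamma_A(y-Z(t,x)),\qquad u_f=\int_\R f\,(\tilde n-G)\,dy .
\]
We have $T(G)=G$, and $u_f=0$ when $f$ is affine. Moreover $\int SG\,dy=\frac A2+\frac12(Z-\yo)^2$ and $\int(y-Z)SG\,dy=A(Z-\yo)$. Hence \eqref{eq:N} and \eqref{eq:Z} are exactly the system \eqref{eq:thm}, with
\begin{equation}\label{eq:phi}
\varphi_N=-\frac12u_{y^2},\qquad \varphi_Z=-\frac12u_{y^3}+\frac12(Z+2\yo)\,u_{y^2}.
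\end{equation}

We will use the maximum principle in the following form, in which the size of the drift $\nabla_xN/N$ plays no role.

\begin{lem}\label{lem:max}
Let $\lambda>0$ and $h\in C^0([0,\tau])$. Let $u\in C^0([0,\tau]\times\Td)$ be $C^{1,2}$ for $t>0$, with $Lu+\lambda u\leq h(t)$. Then
\[
u(t,x)\leq e^{-\lambda t}\max_{\Td}u(0,\cdot)+\int_0^te^{-\lambda(t-s)}h(s)\,ds .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
For $\eta>0$, the function $w=e^{\lambda t}u-\int_0^te^{\lambda s}h(s)\,ds-\eta t$ satisfies $Lw<0$. At a maximum point with $t>0$ we would have $Lw\geq0$. So $w$ is maximal at $t=0$, and we let $\eta\to0$.
\end{proof}

\section{Proof of the macroscopic limit}\label{sec:macro}

Let $V=\av{y^6}$ and $\kappa=1+\max(\|Z^0\|_{L^\infty},\|\yo\|_{L^\infty})$. Since $\frac{13}{16}<\frac78$, we can fix $M$ so large that
\begin{equation}\label{def:M}
\max_{\Td}V(0,\cdot)\leq\frac78M,\qquad \Big(\frac{13}{16}M+\frac3{16}\kappa M^{5/6}\Big)^{1/6}+(\mathbb E\,\xi^6)^{1/6}\leq\Big(\frac78M\Big)^{1/6}.
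\end{equation}
In Sections~\ref{sec:tail}--\ref{sec:gauss}, we take $\gamma\geq1$ and a time $\tau\in(0,\infty)$ such that
\begin{equation}\label{hyp}
|Z|\leq\kappa\quad\text{and}\quad V\leq M\qquad\text{on }[0,\tau]\times\Td .
\end{equation}
Constants $C$ may depend on $d,A,\yo,n^0$, but never on $\gamma$ or $\tau$. From \eqref{hyp}, \eqref{eq:N}, \eqref{eq:Z} and the upper bound on $N$, we get
\begin{equation}\label{est:basic}
\av S\leq C,\qquad|\partial_tN-\Delta_xN|\leq CN,\qquad|LZ|\leq C\qquad\text{on }[0,\tau]\times\Td.
\end{equation}

\subsection{Tail estimate uniform in $\gamma$}\label{sec:tail}

\begin{prop}\label{prop:tail}
If \eqref{hyp} holds, then $V\leq\frac78M+C/\gamma$ on $[0,\tau]\times\Td$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
By H\"older's inequality, $|\av{y^k}\av{y^{6-k}}|\leq M$ for $0\leq k\leq6$. For $k=1$ and $k=5$ this product is at most $\kappa M^{5/6}$. If $Y_1,Y_2$ are independent with law $\tilde n$, then
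\[
\mathbb E\Big(\frac{Y_1+Y_2}2\Big)^6=\frac1{64}\sum_{k=0}^6\binom6k\av{y^k}\av{y^{6-k}}\leq\frac{13}{16}M+\frac3{16}\kappa M^{5/6}.
\]
Minkowski's inequality and \eqref{def:M} give $\int y^6\,T(\tilde n)\,dy\leq\frac78M$. Since $\av{Sy^6}\geq0$, equation \eqref{eq:f} yields $LV+\gamma V\leq\frac78\gamma M+C$, and Lemma~\ref{lem:max} concludes.
\end{proof}

\subsection{Gradient estimate uniform in $\gamma$ for $Z$}\label{sec:grad}

Let $P_t$ be the heat semigroup on $\Td$. Its kernel is a periodized Gaussian. It therefore lies between two positive constants for $t\in[1,2]$, and $\|\nabla_xP_tw\|_{L^\infty}\leq Ct^{-1/2}\|w\|_{L^\infty}$ for $t>0$.

\begin{prop}\label{prop:grad}
If \eqref{hyp} holds, then $|\nabla_xZ|\leq C$ on $[0,\tau]\times\Td$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Let $\hat N=(Z+\kappa+1)N$, so that $\hat N\geq N$ and
\[
\nabla_xZ=(Z+\kappa+1)\Big(\frac{\nabla_x\hat N}{\hat N}-\frac{\nabla_xN}N\Big).
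\]
It is enough to prove that $|\nabla_xw|\leq Cw$ for $w=N$ and for $w=\hat N$. By \eqref{est:basic}, both functions satisfy $|\partial_tw-\Delta_xw|\leq Cw$. Comparison with the heat equation gives
\begin{equation}\label{est:heat}
e^{-C(s-r)}P_{s-r}w(r)\leq w(s)\leq e^{C(s-r)}P_{s-r}w(r),\qquad0\leq r\leq s\leq\tau .
\end{equation}
Fix $t\in[0,\tau]$ and let $t_0=\max(t-1,0)$. We claim that
\begin{equation}\label{est:harnack}
\max_{[t_0,t]\times\Td}w\leq C\min_{[t_0,t]\times\Td}w .
\end{equation}
If $t\leq2$, this follows from \eqref{est:heat} with $r=0$, because $w(0)$ is a fixed positive continuous function. If $t>2$, then \eqref{est:heat} with $r=t-2$ shows that all the values of $w$ on $[t-1,t]\times\Td$ are within constant factors of the number $\int_{\Td}w(t-2,x)\,dx$. This proves the claim.

Now Duhamel's formula gives
\[
\|\nabla_xw(t)\|_{L^\infty}\leq\|\nabla_xP_{t-t_0}w(t_0)\|_{L^\infty}+C\int_{t_0}^t\frac{\|w(s)\|_{L^\infty}}{\sqrt{t-s}}\,ds\leq C\max_{[t_0,t]\times\Td}w .
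\]
To bound the first term we used $t-t_0=1$ when $t\geq1$, and $\|\nabla_xw(0)\|_{L^\infty}\leq C\|w(0)\|_{L^\infty}$ when $t<1$. Together with \eqref{est:harnack}, this gives $|\nabla_xw|\leq Cw$.
\end{proof}

\subsection{Distance to the local Gaussian}\label{sec:gauss}

Let $\mathcal F$ be the set of $f\in C^1(\R)$ such that $f'$ is $1$-Lipschitz and $f(0)=f'(0)=0$. For probability measures $\mu,\nu$ with finite second moments and the same mean, Zolotarev's distance is
\[
\zeta(\mu,\nu)=\sup_{f\in\mathcal F}\int_\R f\,d(\mu-\nu).
\]
Since the means agree, dropping the condition $f(0)=f'(0)=0$ does not change the supremum. We prove in Section~\ref{sec:zolotarev} that
\begin{equation}\label{est:zeta}
\zeta(T(\mu),T(\nu))\leq\frac12\zeta(\mu,\nu),\qquad W_2^2(\mu,\nu)\leq4\,\zeta(\mu,\nu).
\end{equation}
We set
\[
D(t)=\max_{x\in\Td}\zeta\big(\tilde n(t,x,\cdot),G(t,x,\cdot)\big),\qquad\varepsilon(t)=e^{-\gamma t/2}+\frac1\gamma .
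\]
The function $D$ is continuous, because $\tilde n$ and $G$ are continuous with values in $E_2$.

\begin{prop}\label{prop:gauss}
If \eqref{hyp} holds, then $D+|u_{y^2}|+|u_{y^3}|\leq C\varepsilon$ on $[0,\tau]\times\Td$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]\leavevmode

\noindent\textbf{Step 1: The equation for $u_f$.}
Let $f\in\mathcal F$ or $f=y^3$, and let $g=f*\Gamma_A$. Then $\int fG\,dy=g(Z)$, and $L(g(Z))=g'(Z)LZ-g''(Z)|\nabla_xZ|^2$. Combining this with \eqref{eq:f} and $T(G)=G$, we obtain
\begin{equation}\label{eq:key}
Lu_f+\gamma u_f=\gamma\int_\R f\,\big(T(\tilde n)-T(G)\big)\,dy+r_f,
\end{equation}
where
\[
r_f=\av S\av f-\av{Sf}-g'(Z)LZ+g''(Z)|\nabla_xZ|^2 .
\]
For $f\in\mathcal F$ we have $|f|\leq y^2/2$, $|g'(Z)|\leq\kappa+\sqrt A$ and $|g''|\leq1$. For $f=y^3$ we have $g(z)=z^3+3Az$. In both cases $r_f$ involves moments of order at most five. So \eqref{hyp}, \eqref{est:basic} and Proposition~\ref{prop:grad} give $|r_f|\leq C$, with $C$ independent of $f$.

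\medskip\noindent\textbf{Step 2: Estimate of $D$.}
For $f\in\mathcal F$, \eqref{eq:key} and \eqref{est:zeta} give $Lu_f+\gamma u_f\leq\frac\gamma2D(t)+C$. We apply Lemma~\ref{lem:max}, and then take the supremum over $f$ and $x$:
\[
D(t)\leq H(t):=e^{-\gamma t}D(0)+\int_0^te^{-\gamma(t-s)}\Big(\frac\gamma2D(s)+C\Big)\,ds .
\]
Thus $H'=-\gamma H+\frac\gamma2D+C\leq-\frac\gamma2H+C$, and $D(t)\leq D(0)e^{-\gamma t/2}+2C/\gamma$. Since $\pm y^2/2\in\mathcal F$, we also have $|u_{y^2}|\leq2D$.

\medskip\noindent\textbf{Step 3: Estimate of $u_{y^3}$.}
If $\mu$ has mean $Z$, expanding $((Y_1+Y_2)/2+\xi)^3$ gives
\[
\int_\R y^3\,T(\mu)\,dy=\frac14\int_\R y^3\,d\mu+\frac34Z\int_\R y^2\,d\mu+\frac32AZ .
\]
We use this with $\mu=\tilde n$ and $\mu=G$ in \eqref{eq:key}. By Step~2,
\[
\Big|Lu_{y^3}+\frac{3\gamma}4u_{y^3}\Big|=\Big|\frac{3\gamma}4Zu_{y^2}+r_{y^3}\Big|\leq C\gamma\,\varepsilon(t).
\]
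Since $\gamma\int_0^te^{-3\gamma(t-s)/4}\varepsilon(s)\,ds\leq4\varepsilon(t)$, Lemma~\ref{lem:max} applied to $\pm u_{y^3}$ gives $|u_{y^3}|\leq C\varepsilon$.
\end{proof}

\subsection{From (SIM) to (KBM)}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm}]
The system \eqref{eq:thm} holds with $\varphi_N,\varphi_Z$ given by \eqref{eq:phi}, and its terms are continuous by Proposition~\ref{prop:sol}. If \eqref{hyp} holds, then Proposition~\ref{prop:gauss}, \eqref{eq:phi} and \eqref{est:zeta} give \eqref{est:main} on $[0,\tau]\times\Td$. It remains to prove that \eqref{hyp} holds for every $\tau$ when $\gamma$ is large.

Under \eqref{hyp}, the second equation in \eqref{eq:thm} gives
\[
|LZ+AZ|=|A\yo+\varphi_Z|\leq A(\kappa-1)+C\varepsilon(t).
\]
We apply Lemma~\ref{lem:max} to $\pm Z$, using $|Z^0|\leq\kappa-1$ and $\int_0^te^{-A(t-s)}\varepsilon(s)\,ds\leq(2+1/A)/\gamma$. Together with Proposition~\ref{prop:tail}, this shows that \eqref{hyp} implies
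\[
|Z|\leq\kappa-1+\frac C\gamma,\qquad V\leq\frac78M+\frac C\gamma\qquad\text{on }[0,\tau]\times\Td .
\]
Hence there is $\bar\gamma\geq1$, independent of $\tau$, such that for $\gamma>\bar\gamma$ the inequalities \eqref{hyp} are strict whenever they hold. They are strict at $t=0$, the functions $Z$ and $V$ are continuous, and $\Td$ is compact. So they hold for every $\tau$, and \eqref{est:main} is proved.

Finally, \eqref{est:phi} and \eqref{est:W} follow from \eqref{est:main}, because $e^{-\gamma t/2}\leq\gamma^{-a/2}$ for $t\geq a\ln\gamma/\gamma$.
\end{proof}

\section{Appendix}

\subsection{Properties of Zolotarev's distance}\label{sec:zolotarev}

We prove the two inequalities \eqref{est:zeta}. For the first one, let $f\in\mathcal F$ and
\[
h(y)=\int_\R\mathbb E\,f\Big(\frac{y+y'}2+\xi\Big)\,d(\mu+\nu)(y').
\]
By symmetry between the two parents, $\int f\,(T(\mu)-T(\nu))\,dy=\int h\,d(\mu-\nu)$. Since $\mu+\nu$ has mass $2$, the Lipschitz constant of $h'$ is at most $2\cdot\frac14$. The last integral is therefore at most $\frac12\zeta(\mu,\nu)$.

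The second one is Rio's inequality \cite{Rio}; see \cite{BB} for its extension to all dimensions. We derive it from Minty's parametrization of a monotone graph \cite{Minty}. Let $X,Y:(0,1)\to\R$ be the quantile functions of $\mu,\nu$, and set $m=(X+Y)/2$, $\delta=(X-Y)/2$. As $X$ and $Y$ are both nondecreasing, $|\delta(p)-\delta(q)|\leq|m(p)-m(q)|$ for all $p,q$. So $\delta=\psi(m)$ for a $1$-Lipschitz function $\psi$, which we extend to $\R$ with the same Lipschitz constant. If $f$ is a primitive of $\psi$, then
\[
f(X)-f(Y)=\delta\int_{-1}^1\psi(m+r\delta)\,dr\geq\delta^2\int_{-1}^1(1-|r|)\,dr=\frac14(X-Y)^2 .
\]
Under the Lebesgue measure on $(0,1)$, the pair $(X,Y)$ is a coupling of $\mu$ and $\nu$, and $W_2^2(\mu,\nu)$ is by definition the infimum of $\mathbb E(X-Y)^2$ over all couplings. Integrating over $(0,1)$ gives $\zeta(\mu,\nu)\geq\frac14W_2^2(\mu,\nu)$.

\subsection{Proof of Proposition~\ref{prop:sol}: solutions of (SIM) for fixed $\gamma$}

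We work on a bounded time interval $[0,t_1]$. In this section only, constants may depend on $t_1$ and $\gamma$. We set $b=1+A/2$ and $B(n)=N\,T(n/N)$.

\medskip\noindent\textbf{Step 1: Existence and uniqueness.}
We use the iteration of \cite[Lemma~5.3]{Raoul}, without truncation in $y$. For $m\geq0$ with $N_m=\int m\,dy$ bounded, let $n=\Psi(m)$ solve, for each $y$,
\[
\partial_tn-\Delta_xn=(b-\gamma-S-N_m)n+\gamma B(m),\qquad n(0)=n^0 .
\]
For fixed $y$ this is a heat equation with a bounded potential and a bounded source, since $0\leq B(m)\leq\Gamma_{A/2}(0)N_m$. The potential is at most $b-\gamma$, and $\int B(m)\,dy=N_m$. By comparison, $\Psi$ preserves the set $\{m\geq0:\ N_m\leq\|N^0\|_{L^\infty}e^{bt}\}$. The identity
\[
\frac{m\otimes m}{N_m}-\frac{m'\otimes m'}{N_{m'}}=(m-m')\otimes\frac m{N_m}+\frac{m'}{N_{m'}}\otimes(m-m')+(N_{m'}-N_m)\frac{m'}{N_{m'}}\otimes\frac m{N_m}
\]
shows that $B$ is $3$-Lipschitz on the nonnegative functions of $L^1(\R)$. By comparison again, in the norm of $L^\infty(\Td,L^1(\R))$,
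\[
\|\Psi(m)(t)-\Psi(m')(t)\|\leq C\int_0^t\|m(s)-m'(s)\|\,ds .
\]
An iterate of $\Psi$ is therefore a contraction of the set above, which gives a solution. The same estimate applies to any two solutions, and Gr\"onwall's lemma gives uniqueness.

\medskip\noindent\textbf{Step 2: Positivity and moments.}
By comparison, $n(t,x,y)\geq e^{-C(1+y^2)}\min_{\Td}n^0(\cdot,y)$, so $N$ has a positive lower bound. We also have
\begin{equation}\label{eq:duhamel}
n(t)=P_tn^0+\int_0^tP_{t-s}F(s)\,ds,\qquad F=(b-\gamma-S-N)n+\gamma B(n).
\end{equation}
For $k,R>0$, the bounded weight $\omega(y)=\min((1+|y|)^k,R)$ satisfies
\begin{equation}\label{est:weight}
\omega\Big(\frac{y_1+y_2}2+z\Big)\leq(1+|z|)^k\big(\omega(y_1)+\omega(y_2)\big).
\end{equation}
Hence $\int\omega B(n)\,dy\leq C\int\omega n\,dy$ with $C$ independent of $R$. Take $k=17/2$, so that $n^0$ is bounded in $E_k$. Since $F\leq bn+\gamma B(n)$, formula \eqref{eq:duhamel} shows that $q(t)=\|\int\omega\,n(t)\,dy\|_{L^\infty}$ satisfies $q(t)\leq C+C\int_0^tq(s)\,ds$. We apply Gr\"onwall's lemma and let $R\to\infty$. It follows that $n$ is bounded in $E_{17/2}$, and $F$ in $E_6$.

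\medskip\noindent\textbf{Step 3: Regularity for $t>0$.}
Call a function of $(t,x)$ \emph{regular} if it is continuous for $t\geq0$ and locally H\"older continuous for $t>0$. We have $n^0\in C^0(\Td,E_0)$, and $F$ is bounded in $E_0$. So \eqref{eq:duhamel} and the usual heat kernel bounds show that $n$ is regular with values in $E_0$. By the inequality $\|\cdot\|_{E_8}\leq\|\cdot\|_{E_0}^{1/17}\|\cdot\|_{E_{17/2}}^{16/17}$, it is regular with values in $E_8$. By \eqref{est:weight} with $k=6$ and $R\to\infty$, $n\mapsto NB(n)$ is a bounded quadratic map on $E_6$. Thus $F$ is regular with values in $E_6$.

If $|f|\leq C(1+y^6)$, then $\int fn\,dy$ solves the heat equation with the regular source $\int fF\,dy$. A solution of the heat equation with a locally H\"older source is $C^{1,2}$ (see \cite[Chapter~1]{Friedman}), which is the required property for $t>0$.

\medskip\noindent\textbf{Step 4: Regularity of $N$ and $Z$ at $t=0$.}
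Let $m_j=\int y^jn\,dy$ and $F_j=\int y^jF\,dy$. For $j\leq3$, $m_j(0)$ is continuous, so \eqref{eq:duhamel} gives $\|\nabla_xm_j(t)\|_{L^\infty}=o(t^{-1/2})$ as $t\to0$. For $j=0,1$, $F_j$ is a polynomial in $\yo,m_0,\dots,m_3$, and its gradient obeys the same estimate. Therefore
\[
\Big\|\int_0^tP_{t-s}F_j(s)\,ds\Big\|_{C^2(\Td)}\leq C\int_0^t\frac{\|F_j(s)\|_{C^1(\Td)}}{\sqrt{t-s}}\,ds\longrightarrow0\qquad\text{as }t\to0 .
\]
Since $m_0(0),m_1(0)\in C^2(\Td)$, the functions $m_0=N$ and $m_1=NZ$ are continuous at $t=0$ with values in $C^2(\Td)$. Their time derivatives $\Delta_xm_j+F_j$ are then continuous up to $t=0$ as well.\qed

\subsection{An example: the initial layer and the optimal rate}\label{sec:example}

This section justifies Remark~\ref{rem:statement} and is not used in the proof of Theorem~\ref{thm}. Take $\yo=0$ and $n^0(x,y)=\Gamma_{2A}(y)$, which also satisfy the assumptions of \cite{Raoul}. By uniqueness, $n$ is independent of $x$ and even in $y$. So $Z=0$, and $\varphi_N=(A-v)/2$ with $v=\av{y^2}$. Equation \eqref{eq:f} with $f=y^2$ gives
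\[
v(t)-A=Ae^{-\gamma t/2}-\frac12\int_0^te^{-\gamma(t-s)/2}\big(\av{y^4}-v^2\big)(s)\,ds .
\]
Since $V\leq M$, we get $v(t)-A=Ae^{-\gamma t/2}+O(1/\gamma)$. The first term of \eqref{est:main} is thus attained by $\varphi_N$. Moreover, for $\theta\in(0,1)$, $t=\theta\ln\gamma/\gamma$ and $\gamma$ large,
\[
W_2(\tilde n,\Gamma_A)\geq|\sqrt v-\sqrt A|\geq c\,\gamma^{-\theta/2}
\]
with $c>0$, and this is not $O(\gamma^{-\theta})$.

Finally, the Cauchy-Schwarz inequality and $V\leq M$ give $|\av{y^4}-3A^2|\leq CW_2(\tilde n,\Gamma_A)$. By \eqref{est:main}, $\av{y^4}-v^2\to2A^2$ as $\gamma\to\infty$, uniformly for times bounded away from $0$. Hence $\gamma\varphi_N(t)\to A^2$ for each $t>0$, so the second term of \eqref{est:main} is attained too.

\end{document}
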